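\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wC}{\widehat{C}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\ac}{ac}

\title{Differential closures and the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
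The Boolean prime ideal theorem suffices to give every field an algebraic closure, unique up to isomorphism. We show that the corresponding theorems of differential algebra need more. Over ZF, the statement that every differential field has a differential closure is equivalent to the axiom of choice. So is the uniqueness of the Picard-Vessiot extension for an arbitrary family of linear differential equations. Given the prime ideal theorem, $\Q$ has a differential closure if and only if the principle of dependent choices holds. We also show that the prime ideal theorem does not imply the existence of Picard-Vessiot extensions for families, nor Deligne's theorem that Tannakian categories over algebraically closed fields are neutral.
\end{abstract}

\tableofcontents

\section{Introduction}

A differential closure of a differential field $K$ is a differentially closed extension of $K$ which embeds over $K$ into every other one. It plays for algebraic differential equations the part that the algebraic closure plays for polynomials. Blum \cite{blum} proved that it always exists, and Shelah proved that it is unique (see \cite{sacks}, \cite{shelah}). Kolchin \cite{kolchin} gave an algebraic treatment through constrained extensions. The constants of a differential closure are algebraic over those of $K$. So, if $K$ has algebraically closed constants, its differential closure contains a Picard-Vessiot extension for the family of all linear equations over $K$. In Tannakian language, the existence of such an extension is an instance of Deligne's theorem that a Tannakian category over an algebraically closed field is neutral (see \cite{coul}, Section 6).

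All these results are proved by transfinite induction or by Zorn's lemma. For algebraic closures, it is known that some choice is needed \cite{lauchli} and that the Boolean prime ideal theorem, which is strictly weaker than the axiom of choice \cite{HL}, is enough \cite{ban}. Other theorems of algebra are equivalent to the full axiom, such as the existence of maximal ideals \cite{hodges} and of bases of vector spaces \cite{blass}. As far as we know, it has not been determined to which class the theorems above belong. The compactness theorem, an equivalent of the prime ideal theorem, provides differentially closed extensions. There are also concrete constructions of differentially closed fields, from iterated Laurent series \cite{LT} and from meromorphic functions \cite{hanson}. These constructions do not give the embedding property.

We prove that Blum's theorem is equivalent to the axiom of choice, even when it is restricted to real closed fields, or to algebraically closed fields, with the zero derivation (Theorem \ref{main}). Its simplest instance already needs choice: given the prime ideal theorem, $\Q$ has a differential closure exactly when the principle of dependent choices holds (Theorem \ref{dc}). The main step is to construct, without any choice, differentially closed fields in which a given family of first order equations has prescribed sets of solutions (Theorem \ref{control}). Algebraic closures are not available in general, so we keep every field of the construction in the form $R(i)$ with $R$ real closed. Differentially closed fields of this form were built, using choice, by Singer \cite{singer} and by Crespo, Hajto and Sowa \cite{CHS}. In those papers $R$ is a differential subfield. Here it is not, and its ordering serves to make each step canonical.

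We then turn to families of linear equations. The uniqueness of their Picard-Vessiot extensions is again equivalent to the axiom of choice (Theorem \ref{unique}). In a model of the prime ideal theorem, we exhibit an ordered differential field with real closed constants whose elements cannot all be integrated without adjoining transcendental constants (Theorem \ref{cohen}). Thus the existence theorems of Kolchin and Deligne cannot be proved by compactness. We do not determine whether these two theorems imply the full axiom of choice.

Throughout, fields have characteristic $0$ and differential fields have one derivation. We write $C_K$ for the field of constants of $K$. All arguments take place in ZF. Our references are \cite{jech} for choice principles, \cite{marker} for differentially closed fields and \cite{PS} for Picard-Vessiot theory.

\section{Preliminaries}

We begin with the notions whose existence is in question.

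\begin{definition}\label{defs} Let $L|K$ be an extension of differential fields.
\begin{enumerate}
\item $L$ is \emph{differentially closed} if, for all nonzero $f,g\in L\{Y\}$ with $\ord g<\ord f$, the system $f=0$, $g\neq 0$ has a solution in $L$. Nonzero elements of $L$ have order $-1$.
\item $L$ is a \emph{differential closure} of $K$ if it is differentially closed and has a differential $K$-embedding into every differentially closed extension of $K$.
\item $L|K$ is \emph{constrained} if for every $\eta\in L$ there is $B\in K\{Y\}$ which does not vanish at $\eta$ but vanishes at every non-generic differential specialization of $\eta$ over $K$.
\item $L$ is a \emph{Picard-Vessiot extension for a family} of homogeneous linear differential equations over $K$ if each equation has a fundamental system of solutions in $L$, the solutions of these equations generate $L$ over $K$ as a differential field, and $C_L=C_K$.
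\end{enumerate}
\end{definition}

A constant which is transcendental over $K$ specializes to every rational number, so it fails the condition in 3. A constant which is algebraic over $K$ is algebraic over $C_K$. Hence $C_L|C_K$ is algebraic whenever $L|K$ is constrained.

We write AC for the axiom of choice and BPI for the Boolean prime ideal theorem. The latter implies that every set can be linearly ordered. The principle of dependent choices DC says that, if $\prec$ is a relation on a nonempty set $X$ and for every $x$ there is $y$ with $x\prec y$, then there is a sequence $x_0\prec x_1\prec\cdots$. We shall obtain AC through the following variant of a result of Truss \cite{truss}.

\begin{lemma}\label{LC}
Assume that every family $(X_j)_{j\in I}$ of nonempty subsets of a set $X$, with $I$ and $X$ linearly ordered, has a choice function. Then AC holds.
\end{lemma}

\noindent{\it Proof.} Let $X$ be linearly ordered. The maps $s$ from an ordinal to $X$ which are injective and not surjective form a set $I$, by Hartogs' theorem. Order $I$ by length and then lexicographically, and let $X_s$ be the complement of the range of $s$. A choice function for $(X_s)_{s\in I}$ enumerates $X$ by transfinite recursion. So every linearly ordered set can be well ordered, and in ZF this implies AC (\cite{jech}, Theorem 9.1). \hfill$\Box$

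\medskip
We now list the algebra that can be used without choice. A differential field which is finitely differentially generated over $\Q$ is countable and has a countable algebraic closure. A countable structure has a copy in an inner model $\mathbf{L}[r]$, $r\subset\omega$, in which AC holds, so the usual algebraic facts about it are available. A finitely generated algebra over any field satisfies the maximum condition on ideals. Indeed, in a nonempty set of ideals of a polynomial ring, one whose initial ideal is maximal is itself maximal, and there are only countably many monomial ideals. The usual proofs of dimension theory and of Chevalley's theorem therefore apply to such algebras. Finally, let $T$ be algebraically independent over a differential field $K$ and let $L$ be algebraic over $K(T)$. Then the derivation of $K$ has a unique extension to $L$ with any prescribed values on $T$.

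Every ordered field $R$ has a real closure, unique up to a unique $R$-isomorphism, and this is a theorem of ZF (\cite{LR}, \cite{sander}). We obtain a canonical copy by naming each element by its minimal polynomial and its position among the roots of that polynomial. Adjoining $i=\sqrt{-1}$ to a real closed field gives an algebraically closed field.

\begin{definition}
Let $R$ be an ordered field and $T$ a linearly ordered set of indeterminates. We order the monomials in $T$ lexicographically, and we order $R(T)$ by the sign of the leading coefficient. We write $\rc(R,T)$ for the canonical real closure of $R(T)$, and $\ac(R,T)=\rc(R,T)(i)$.
\end{definition}

Thus $\ac(R,T)$ is an algebraic closure of $R(T)$, definable from $R$ and $T$. As a set, it is linearly ordered by real and imaginary parts.

For a differential field $L$ and $a\in L^{\times}$ we put
$$\Sol_a(L)=\{y\in L^{\times} : (y+1)y'=ay\}.$$
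Its elements are nonconstant, and it is infinite if $L$ is differentially closed. The next proposition is essentially due to Rosenlicht \cite{ros1}, and its use for coding sets into differential fields goes back to Shelah \cite{shelah} and Poizat (see \cite{marker}, Sections 6 and 7). We include a proof, by the method of Ax \cite{ax} and Rosenlicht, because we need it with no hypothesis on the constants.

\begin{proposition}\label{indep}
Let $L|K$ be an extension of differential fields and $a_1,\dots,a_n\in K^{\times}$. If $y_j\in\Sol_{a_j}(L)$, $1\le j\le n$, are distinct and transcendental over $K$, then they are algebraically independent over $K$.
\end{proposition}

\noindent{\it Proof.} A counterexample involves finitely many elements. So we may assume that $K$ and $L$ are countable and algebraically closed.

Suppose first that $C_L\subset K$. Take a counterexample with $n$ minimal, so $n\geq2$, and put $E=K(y_1,\dots,y_n)$. Up to a factor, the differentials $dy_j\in\Omega_{E|K}$ satisfy exactly one linear relation, and all its coefficients are nonzero. The same holds for $\omega_j=dy_j+dy_j/y_j$. Write the relation as $\sum c_j\omega_j=0$ with $c_1=1$. The Lie derivative $u\,dv\mapsto u'\,dv+u\,d(v')$ on $\Omega_{E|K}$ sends $\omega_j$ to $da_j=0$. Hence $\sum c_j'\omega_j=0$. As $c_1'=0$, all $c_j$ are constants, and so they lie in $K$.

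We use the following result (\cite{ros2}, Proposition 4): if $\gamma_1,\dots,\gamma_r\in K$ are linearly independent over $\Q$ and $dv+\sum\gamma_k\,du_k/u_k=0$ in $\Omega_{E|K}$, then $v$ and the $u_k$ are algebraic over $K$. Writing the $c_j$ as integer combinations of such $\gamma_k$, we apply it to $v=\sum c_jy_j$ and to suitable monomials $u_k$ in the $y_j^{\pm1}$. We get $dv=0$, so
$$\sum c_j\,dy_j=0,\qquad \sum \frac{c_j}{y_j}\,dy_j=0 .$$
These two relations are proportional. Hence $y_1=\dots=y_n$, a contradiction.

This case, applied to the derivation $u\mapsto a^{-1}u'$ and the base field $C_L$, shows that
\begin{equation}\label{one}
\Sol_a(L) \text{ is algebraically independent over }\Q,\text{ for every }a\in L^\times.
\end{equation}

For the general case it suffices to prove that no $y\in\Sol_a(L)\setminus K$, with $a\in K^\times$, is algebraic over $KC_L$. Otherwise, adjoining constants one at a time, we find an algebraically closed differential field $K_1$ with $K\subset K_1\subset L$ and a constant $c$ such that $y\notin K_1$ and $y$ is algebraic over $K_1(c)$. Let $P\in K_1[U,Y]$ be irreducible with $P(c,y)=0$. Both variables occur in $P$. Let $P^{\partial}$ be obtained by differentiating the coefficients of $P$. Differentiating $P(c,y)=0$, we see that $P$ divides $(Y+1)P^{\partial}+aYP_Y$. Consequently, if $q\in\Q$ and $\eta\in K_1$ satisfy $P(q,\eta)=0$ and $\eta P_Y(q,\eta)\neq0$, then $\eta\in\Sol_a(K_1)$. Infinitely many $\eta$ arise in this way. They are all algebraic over the field generated by the coefficients of $P$, which contradicts (\ref{one}). \hfill$\Box$

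\medskip
By the first line of the proof, (\ref{one}) holds in every differential field $L$.

\section{Existence of differential closures}

Our first goal is to enlarge a differential field to a differentially closed one without changing the sets $\Sol_a$. We cannot select one solution for each system of equations. We shall instead adjoin, all at once and independently, every solution that does no harm.

In the following definition and two lemmas, $K$ is an algebraically closed differential field and $S\subset K^{\times}$ is a set such that $\Sol_a(K)$ is infinite for all $a\in S$.

\begin{definition}
A differential extension $E|K$, finitely generated as a field extension, is \emph{conservative} if $\Sol_a(F)=\Sol_a(K)$ for all $a\in S$ and all finite extensions $F$ of $E$.
\end{definition}

For an irreducible $h\in K\{Y\}$ of order $m\geq1$, we denote by $K_h$ the differential field generated by a generic zero of $h$. As a field, it is $K(Y,\dots,Y^{(m-1)})[Y^{(m)}]/(h)$.

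\begin{lemma}\label{dense}
Let $f,g\in K\{Y\}$ be nonzero with $\ord g<\ord f$. The system $f=0$, $g\neq0$ has a solution in $K$ or in some conservative extension $K_h$.
\end{lemma}

\noindent{\it Proof.} A generic zero of an irreducible factor of $f$ of the same order as $f$ solves the system. Take a solution $b$, in some differential extension of $K$, for which $\trdeg (K\langle b\rangle|K)$ is least. If $b\notin K$, then $K\langle b\rangle\simeq K_h$, where $h$ is the minimal differential polynomial of $b$. We show that this extension is conservative.

Suppose that $c\in\Sol_a(F)\setminus K$, with $a\in S$ and $F$ finite over $K\langle b\rangle$. Take a finitely generated $K$-algebra with fraction field $F$ which contains $b$, $c$, $1/(c+1)$ and $1/g(b)$. After inverting a common denominator of the derivatives of its generators, we obtain a finitely generated $K$-algebra $B$ which is a differential subring of $F$. Since $c$ is transcendental over $K$, Chevalley's theorem shows that $c-\eta$ is a unit of $B$ for only finitely many $\eta\in K$. So there is $\eta\in\Sol_a(K)$ for which it is not a unit. The identity
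$$(c-\eta)'=\frac{a\,(c-\eta)}{(c+1)(\eta+1)}$$
shows that $(c-\eta)B$ is a differential ideal. It lies in a maximal proper differential ideal $\mathfrak p$, which is prime. The image of $b$ in the fraction field of $B/\mathfrak p$ solves the system. As $\mathfrak p\neq0$, this field has smaller transcendence degree than $F$, against the choice of $b$. \hfill$\Box$

\medskip
The second lemma is an instance of a general property of trivial types (\cite{BH}, Lemma 1.4).

\begin{lemma}\label{free}
Let $E_1,E_2$ be conservative extensions of $K$ inside a common differential field. If they are algebraically independent over $K$, then $E_1E_2$ is conservative.
\end{lemma}

\noindent{\it Proof.} Suppose that $c\in\Sol_a(F)\setminus K$, with $a\in S$ and $F$ finite over $E_1E_2$. By hypothesis, $c$ is transcendental over $E_1$ and over $E_2$. Let $d=\trdeg(E_1|K)$. Form a field $G$ generated by $d+1$ copies $F^{(0)},\dots,F^{(d)}$ of $F$ over $E_1$ which are algebraically independent over $E_1$. The derivations of the copies extend to a derivation of $G$. Let $c_\nu$ and $E_2^{(\nu)}$ be the copies of $c$ and $E_2$ in $F^{(\nu)}$, and let $H$ be the compositum of the fields $E_2^{(\nu)}$.

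The $c_\nu$ are distinct, because $c$ is transcendental over $E_1$. The fields $E_1,E_2^{(0)},\dots,E_2^{(d)}$ are algebraically independent over $K$. Hence $F^{(\nu)}$ and $H$ are algebraically independent over $E_2^{(\nu)}$, and $c_\nu$ is transcendental over $H$. By Proposition \ref{indep}, the elements $c_0,\dots,c_d$ are algebraically independent over $H$. But $\trdeg(G|H)=d$. \hfill$\Box$

\begin{theorem}\label{control}
Let $K$ be a differential field whose underlying field is $R(i)$, with $R$ real closed. Let $S\subset K^\times$ be such that $\Sol_a(K)$ is infinite for all $a\in S$. There is a differentially closed extension $M$ of $K$ with
$$\Sol_a(M)=\Sol_a(K)\quad\text{for all } a\in S .$$
\end{theorem}

\noindent{\it Proof.} Let $\mathcal H$ be the set of irreducible $h\in K\{Y\}$ of positive order for which $K_h$ is conservative. Take indeterminates
$$T=\{t_{h,j} : h\in\mathcal H,\ 0\le j<\ord h\}.$$
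The ordering of $R$ gives a linear order on the set $K$, hence on $K\{Y\}$, hence on $T$. Put $K^*=\ac(R,T)$. For $h\in\mathcal H$ of order $m$, let $t_{h,m}$ be the least root of the polynomial $h(t_{h,0},\dots,t_{h,m-1},Z)$ in the linearly ordered set $K^*$. Extend the derivation of $K$ to $K^*$ by
$$t_{h,j}'=t_{h,j+1},\qquad 0\le j<m .$$
Then $K\langle t_{h,0}\rangle\simeq K_h$, and these fields are algebraically independent over $K$. Each element of $K^*$ is algebraic over the compositum of finitely many of them. By Lemma \ref{free} and induction, $\Sol_a(K^*)=\Sol_a(K)$ for all $a\in S$. By Lemma \ref{dense}, every system $f=0$, $g\neq0$ over $K$ as in that lemma has a solution in $K^*$.

The differential field $K^*$, with the real closed subfield $\rc(R,T)$ and the same set $S$, satisfies the hypotheses of the theorem. It has been defined from $K$, $R$, $i$ and $S$ with no arbitrary choice. So ordinary recursion yields a chain $K\subset K^*\subset K^{**}\subset\cdots$, and we take for $M$ its direct limit. \hfill$\Box$

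\begin{remark}
With $S=\emptyset$, the theorem shows in ZF that every ordered differential field has a differentially closed extension.
\end{remark}

A differential closure has to embed into all the fields given by Theorem \ref{control}. Comparing two of these embeddings produces a choice function.

\begin{proposition}\label{choice}
Let $R$ be an ordered field and let $K$ be $R$ or $R(i)$, with the zero derivation. Assume that $K$ has a differential closure. Then, for $I\subset R^\times$, every family $(X_a)_{a\in I}$ of nonempty subsets of a linearly ordered set has a choice function.
\end{proposition}

\noindent{\it Proof.} Take indeterminates
$$T=\{t_{a,x,k} : a\in I,\ x\in X_a,\ k\in\omega\},$$
ordered lexicographically. Give $K_1=\ac(R,T)$ the derivation which vanishes on $R$ and satisfies
$$t_{a,x,k}'=\frac{a\,t_{a,x,k}}{t_{a,x,k}+1}.$$
An element of $\Sol_a(K_1)$ is transcendental over $R$ and algebraic over $R(T)$. By Proposition \ref{indep}, it belongs to $T$. So Theorem \ref{control} gives a differentially closed extension $M_1$ of $K$ with
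$$\Sol_a(M_1)=\{t_{a,x,k} : x\in X_a,\ k\in\omega\},\qquad a\in I.$$
The same construction, with each $X_a$ replaced by a single point, gives a differentially closed extension $M_0$ of $K$ with
$$\Sol_a(M_0)=\{t_{a,k} : k\in\omega\},\qquad a\in I.$$

Let $D$ be a differential closure of $K$, and fix $K$-embeddings $\sigma_0:D\to M_0$ and $\sigma_1:D\to M_1$. For $a\in I$, the set $\Sol_a(D)$ is nonempty. Let $d_a$ be the element of this set whose image $\sigma_0(d_a)=t_{a,k}$ has the least index $k$. Then $\sigma_1(d_a)=t_{a,x,l}$ for a unique $x\in X_a$ and $l\in\omega$, and $a\mapsto x$ is a choice function. \hfill$\Box$

\begin{theorem}\label{main}
The following statements are equivalent in ZF.
\begin{enumerate}[1.]
\item The axiom of choice.
\item Every differential field has a differential closure.
\item Every real closed field, with the zero derivation, has a differential closure.
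\item Every algebraically closed field, with the zero derivation, has a differential closure.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} Blum's theorem says that 1 implies 2, and 3 and 4 are special cases of 2. Assume 3 or 4, and consider a family as in Lemma \ref{LC}. Regard its index set $I$ as a set of indeterminates and put $R=\rc(\Q,I)$. One of the fields $R$, $R(i)$ has a differential closure. By Proposition \ref{choice} the family has a choice function, and Lemma \ref{LC} gives 1. \hfill$\Box$

\medskip
For $K=\Q$ we can do better than Proposition \ref{choice}, by letting the solution of one equation be the coefficient of the next.

\begin{theorem}\label{dc}
If DC holds, then $\Q$ has a differential closure. If $\Q$ has a differential closure, then DC holds for relations on linearly orderable sets. In particular, under BPI, the field $\Q$ has a differential closure if and only if DC holds.
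\end{theorem}

\noindent{\it Proof.} The theory of differentially closed fields is complete and has a countable atomic model $D_0$ (\cite{marker}, Section 2). These facts hold in $\mathbf L$ and are absolute. Every finite partial elementary map from $D_0$ to a differentially closed field extends to any further element of $D_0$. So DC yields an embedding of $D_0$, which proves the first assertion.

Now let $D$ be a differential closure of $\Q$. It embeds into $D_0$, so we may fix an enumeration of $D$. Let $X$ be nonempty and linearly ordered, and let $\prec$ be a relation on $X$ for which every element has a successor. For $m\ge1$, let $T_m$ be the set of sequences
$$\big((x_1,k_1),\dots,(x_m,k_m)\big),\qquad x_1\prec\dots\prec x_m,\quad k_j\in\omega .$$
We regard $T=\bigcup T_m$ as a linearly ordered set of indeterminates. The parent $p(\tau)$ of $\tau\in T_m$ is the element $1\in\Q$ if $m=1$, and is obtained by deleting the last term of $\tau$ otherwise. Give $K=\ac(\Q,T)$ the derivation
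$$\tau'=\frac{p(\tau)\,\tau}{\tau+1},\qquad \tau\in T.$$
For $a\in S=T\cup\{1\}$, the infinite set $p^{-1}(a)$ is contained in $\Sol_a(K)$.

We claim that $\Sol_a(K)\setminus p^{-1}(a)$ is finite. Let $F_0$ be the algebraic closure in $K$ of the field generated by $a$ and its ancestors, and let $F_m$ be that of $F_{m-1}(T_m)$. These are differential fields with union $K$. The field $F_0$ has finite transcendence degree over $\Q$, so $\Sol_a(F_0)$ is finite by (\ref{one}). If $c\in\Sol_a(F_m)\setminus F_{m-1}$, then Proposition \ref{indep}, applied over $F_{m-1}$, shows that $c\in T_m$. In that case $p(c)=a$. This proves the claim.

Let $M$ be given by Theorem \ref{control} for $K$ and $S$, and identify $D$ with a differential subfield of $M$. For $a\in S\cap D$, the set $\Sol_a(D)$ is an infinite subset of $\Sol_a(K)$, so it meets $p^{-1}(a)$. Put $\tau_0=1$, and let $\tau_{m+1}$ be the first element of $D$ in $p^{-1}(\tau_m)$. The sequences $\tau_1,\tau_2,\dots$ extend one another, and their union gives $x_1\prec x_2\prec\cdots$. \hfill$\Box$

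\begin{example}
The principle DC does not suffice for the field $\C$. By Proposition \ref{choice}, if $\R$ or $\C$ has a differential closure, then every family $(X_r)_{r\in\R}$ of nonempty sets of reals has a choice function. Consider a model of ZF+DC of the form $\mathbf L(\R)$ in which $\R$ is not well orderable, such as the $\mathbf L(\R)$ of Solovay's model. Let $X_r$ be the set of reals which are not ordinal definable from $r$. It is nonempty. A choice function $f$ would be ordinal definable from some real $r$, and then $f(r)\notin X_r$. So in this model neither $\R$ nor $\C$ has a differential closure.
\end{example}

\section{Picard-Vessiot extensions for families of equations}

The equations in this section only ask for primitives. For $t\in K^\times$, the equation
\begin{equation}\label{prim}
tY''-t'Y'=0
\end{equation}
has a fundamental system of solutions in an extension of $K$ if and only if $t$ has a primitive $w$ there. In that case $1,w$ is such a system.

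The sets from which we want to choose will be placed in the field of constants. Let $X$ be a linearly ordered set of indeterminates, partitioned into nonempty sets $X_j$, $j\in I$. Put $\wC=\rc(\Q,X)$. The partial derivatives $\partial_x$, $x\in X$, extend to commuting derivations of $\wC(i)$. For $c\in\wC(i)$, the set
$$\supp c=\{x\in X : \partial_xc\neq0\}$$
is finite. So we may define
$$D_j=\sum_{x\in X_j}\partial_x,\qquad C=\{c\in\wC : D_jc=0 \text{ for all } j\in I\}.$$
The field $C$ is algebraically closed in $\wC$, hence real closed. It contains $x-\tilde x$ whenever $x$ and $\tilde x$ lie in the same $X_j$. This construction is an additive counterpart of the field of rational functions of degree zero used by Blass \cite{blass}.

\subsection{Uniqueness}

\begin{theorem}\label{unique}
In ZF, the axiom of choice is equivalent to the following statement: if $K$ has algebraically closed constants, then any two Picard-Vessiot extensions of $K$ for the same family of equations are $K$-isomorphic as differential fields.
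\end{theorem}

\noindent{\it Proof.} Under AC the statement is known (\cite{PS}, Section 10.1; see also \cite{wibmer}).

Conversely, assume it, and consider a family as in Lemma \ref{LC}. Replacing $X_j$ by $\{j\}\times X_j$, we may suppose that it is a partition of $X$. Let $\wC$ and $C$ be as above. Take differential indeterminates $w_j$, $j\in I$, over the constant field $\wC(i)$, and put $t_j=w_j'$. The differential field $\wC(i)\langle w_j : j\in I\rangle$ has constants $\wC(i)$. Inside it we consider
$$K=C(i)\langle t_j : j\in I\rangle,\quad L_1=K(w_j : j\in I),\quad L_2=K(w_j+x : j\in I,\ x\in X_j).$$
An element of $L_2$ involves finitely many indices $j$. Fixing one $x_j\in X_j$ for each of them, we can write it as a rational function over $C(i)$ in the $w_j+x_j$ and their derivatives. These are algebraically independent over $\wC(i)$. So $L_2\cap\wC(i)=C(i)$, and the same holds for $L_1$. Hence $L_1$ and $L_2$ are Picard-Vessiot extensions of $K$ for the equations (\ref{prim}) with $t=t_j$, $j\in I$.

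Let $\sigma:L_1\to L_2$ be a differential $K$-isomorphism, and put $c_j=\sigma(w_j)-w_j\in\wC(i)$. For $x\in X_j$, the element $c_j-x$ is a constant of $L_2$, so it lies in $C(i)$. Therefore $D_jc_j=1$, and $X_j\cap\supp c_j$ is finite and nonempty. Its least element defines a choice function. \hfill$\Box$

\subsection{Existence}

We work in the basic Cohen model $\cN$, built over a model of $V=\mathbf L$. It contains a dense set $A\subset2^\omega$, the set of the adjoined Cohen reals. We use the following properties of $\cN$ (\cite{HL}; see also \cite{jech}, Chapters 5 and 7). The last one is the continuity lemma of Halpern and L\'evy, combined with the fact that every set of $\cN$ is definable from $A$, ordinals and finitely many elements of $A$.

\begin{enumerate}[(a)]
\item $\cN$ satisfies ZF+BPI.
\item Every nonempty set is a surjective image of $A^{<\omega}\times\theta$ for some ordinal $\theta$.
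\item For every $\Pi\subset A^{<\omega}\times\theta$ there is a finite $s\subset A$ with the following property. Let $(u,\alpha)\in\Pi$ and let $v$ be the set of entries of $u$ outside $s$. Then the points $a\in v$ have pairwise disjoint neighbourhoods $U_a$ in $A\setminus s$ such that $(\pi u,\alpha)\in\Pi$ for every map $\pi$ which fixes $s$ pointwise and sends each $a\in v$ into $U_a$.
\end{enumerate}

In (c), any larger finite set serves as well as $s$.

Let $A_m$, $m\in\omega$, be the set of elements of $A$ whose first digit $1$ occurs in place $m$. These sets are nonempty and open in $A$, and they form a partition of $A$. We regard $A$ as a linearly ordered set of indeterminates, and define $\wC$, $D_m$ and $C$ from this partition. Put
$$Z_n=A_{2n}\times A_{2n+1},\qquad Z=\bigcup_{n\in\omega} Z_n .$$
We write $P=(x_P,y_P)$ for $P\in Z$. For $P,Q,R$ in the same $Z_n$, we define
$$\kappa(P,Q,R)=(x_Q-x_P)(y_R-y_Q)\in C .$$
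The obstruction to existence is that $\kappa$ does not become a coboundary on any set lying over $Z$.

\begin{proposition}\label{cocycle}
In $\cN$, let $\rho:W\to Z$ be surjective and put $W_n=\rho^{-1}(Z_n)$. There is no function $\varphi:\bigcup_n (W_n\times W_n)\to C(i)$ such that
\begin{equation}\label{cob}
\varphi(\xi_0,\xi_1)+\varphi(\xi_1,\xi_2)-\varphi(\xi_0,\xi_2)=\kappa(\rho\xi_0,\rho\xi_1,\rho\xi_2)
\end{equation}
for all $n$ and all $\xi_0,\xi_1,\xi_2\in W_n$.
\end{proposition}

\noindent{\it Proof.} Suppose that $\varphi$ exists. By (b), fix a surjection $e:A^{<\omega}\times\theta\to W$. Writing concatenation of sequences as juxtaposition, we define two subsets of $A^{<\omega}\times\theta$. The set $\Pi_1$ consists of the pairs $(uxy,\alpha)$ with $\rho\, e(u,\alpha)=(x,y)$. The set $\Pi_2$ consists of the pairs $(u\tilde ub,\alpha)$ such that $u$ and $\tilde u$ have the same length, $\varphi(e(u,\alpha),e(\tilde u,\alpha))$ is defined, and $b$ lies in its support. Let $s$ be as in (c) for both sets.

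If $(u\tilde ub,\alpha)\in\Pi_2$, then $b$ lies in $s$ or is an entry of $u\tilde u$. Otherwise (c) would let us move $b$ alone, and the support would be infinite.

Fix $n$ such that $A_{2n}$ and $A_{2n+1}$ do not meet $s$. Take $(u,\alpha)$ with $\rho\, e(u,\alpha)=(x,y)\in Z_n$, and let $v$ be the set of entries of $uxy$ outside $s$. It contains $x$ and $y$. Apply (c) to $(uxy,\alpha)\in\Pi_1$, shrinking each $U_a$ so that it lies in the set $A_m$ containing $a$. Each $U_a$ is infinite, so we can take three maps $\pi_0,\pi_1,\pi_2$ as in (c) for which the sets $v_j=\pi_j(v)$ are pairwise disjoint. Then $\xi_j=e(\pi_ju,\alpha)$ lies over the point $(x_j,y_j)=(\pi_jx,\pi_jy)$ of $Z_n$. Put $\varphi_{jk}=\varphi(\xi_j,\xi_k)$. We have
\begin{equation}\label{supp}
\supp\varphi_{jk}\subset s\cup v_j\cup v_k,\qquad
\varphi_{01}+\varphi_{12}-\varphi_{02}=(x_1-x_0)(y_2-y_1).
\end{equation}

Consider the commuting derivations
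$$\delta_j=\sum_{a\in v_j\cap A_{2n}}\partial_a,\qquad \varepsilon_j=\sum_{a\in v_j\cap A_{2n+1}}\partial_a,\qquad j=0,1.$$
By the first part of (\ref{supp}), $\delta_0$ and $\varepsilon_0$ annihilate $\varphi_{12}$, while $\delta_1$ and $\varepsilon_1$ annihilate $\varphi_{02}$. Applying $\delta_0\varepsilon_1$ and $\delta_1\varepsilon_0$ to the second part, we obtain
$$\delta_0\varepsilon_1\varphi_{01}=1,\qquad \delta_1\varepsilon_0\varphi_{01}=0 .$$
On the other hand, $\varphi_{01}\in C(i)$, and $s$ does not meet $A_{2n}\cup A_{2n+1}$. So
$$(\delta_0+\delta_1)\varphi_{01}=D_{2n}\varphi_{01}=0,\qquad(\varepsilon_0+\varepsilon_1)\varphi_{01}=D_{2n+1}\varphi_{01}=0.$$
Hence $\delta_0\varepsilon_1\varphi_{01}=-\delta_1\varepsilon_1\varphi_{01}=\delta_1\varepsilon_0\varphi_{01}$, a contradiction. \hfill$\Box$

\begin{theorem}\label{cohen}
In $\cN$ there is an ordered differential field $K$, with real closed field of constants $C$, which has the following properties.
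\begin{enumerate}[1.]
\item If $L|K$ is a differential field extension in which every element of $K$ has a primitive, then $C_L$ is transcendental over $C$.
\item The category of finite dimensional differential modules over $K(i)$ has no fibre functor over the algebraically closed field $C(i)$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} Take differential indeterminates $w_P$, $P\in Z$, over the constant field $\wC$. The differential field they generate has constants $\wC$. It can be ordered, because $Z\times\omega$ is linearly ordered. For $P,Q$ in the same $Z_n$, put
$$t_P=w_P',\qquad z_{PQ}=w_Q-w_P+x_P(y_Q-y_P),$$
and let $K$ be the differential subfield generated over $C$ by all these elements. We have
\begin{equation}\label{z}
z_{PQ}'=t_Q-t_P,\qquad z_{PQ}+z_{QR}-z_{PR}=\kappa(P,Q,R).
\end{equation}
An element of $K$ involves finitely many $n$. Fix a point $P_n\in Z_n$ for each of them. By (\ref{z}), the element is a rational function over $C$ in the $z_{P_nQ}$ with $Q\neq P_n$, the $t_Q$ and the derivatives of the $t_Q$. These are algebraically independent over $\wC$. So $C_K=K\cap\wC=C$.

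\smallskip
\noindent 1. Suppose that $C_L$ is algebraic over $C$, and identify it with a subfield of $C(i)$. Let
$$W=\{(P,w) : P\in Z,\ w\in L,\ w'=t_P\},$$
and let $\rho$ be the first projection, which is surjective. For $P,Q$ in the same $Z_n$, put
$$\varphi\big((P,w),(Q,\tilde w)\big)=w+z_{PQ}-\tilde w .$$
By (\ref{z}), this function takes values in $C_L$ and satisfies (\ref{cob}). This contradicts Proposition \ref{cocycle}.

\smallskip
\noindent 2. Let $M_P$ be $K(i)^2$ with the connection $(f,g)\mapsto(f'-gt_P,\,g')$. The maps $\iota(f)=(f,0)$ and $p(f,g)=g$ make it an extension of the unit object by itself. By (\ref{z}), the formula $\tau_{PQ}(f,g)=(f+gz_{PQ},\,g)$ defines a morphism $M_P\to M_Q$ which commutes with $\iota$ and $p$, and
$$\tau_{QR}\,\tau_{PQ}=\tau_{PR}+\kappa(P,Q,R)\,\iota p .$$
Suppose that $\Phi$ is a fibre functor over $C(i)$. It is exact and $C(i)$-linear, and it sends the unit object to $C(i)$. Let
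$$W=\{(P,w) : P\in Z,\ w\in\Phi(M_P),\ \Phi(p)w=1\}.$$
By exactness, $W$ maps onto $Z$, and the equation
$$\Phi(\tau_{PQ})w-\tilde w=\Phi(\iota)\,\varphi\big((P,w),(Q,\tilde w)\big)$$
defines a function $\varphi$ with values in $C(i)$. It satisfies (\ref{cob}), which again contradicts Proposition \ref{cocycle}. \hfill$\Box$

\begin{corollary}
If ZF is consistent, none of the following statements is provable in ZF+BPI.
\begin{enumerate}[1.]
\item The field $\Q$ has a differential closure.
\item Every differential field has a differentially closed constrained extension.
\item Every differential field with algebraically closed constants has a Picard-Vessiot extension for the family of all its homogeneous linear equations.
\item Every Tannakian category over an algebraically closed field is neutral.
\end{enumerate}
\end{corollary}

\noindent{\it Proof.} All four fail in $\cN$. By (c), the family $(A_m)_{m\in\omega}$ has no choice function, so 1 fails by Proposition \ref{choice}. Let $K$ be as in Theorem \ref{cohen}. An extension of $K(i)$ as in 2 or 3 would have constants algebraic over $C$ and would contain a primitive of every element of $K$, against the first part of that theorem. The second part refutes 4. \hfill$\Box$

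\begin{remark}
The family of equations in Theorem \ref{cohen} has to involve infinitely many of the sets $Z_n$. For finitely many of them, choose base points $P_n\in Z_n$ and adjoin the elements $w_{P_n}$ to $K$. This adds no constants, and $w_{P_n}+z_{P_nQ}$ is a primitive of $t_Q$ for every $Q\in Z_n$.
\end{remark}

\end{document}
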